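\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title{Retract Rational Coble Quartics Are Dense}
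\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a complex curve of genus 3 whose Jacobian has an isogeny of odd degree to a product of elliptic curves. We prove that the moduli space of rank 2 bundles with canonical determinant on $C$, the Coble quartic, is retract rational. In particular, its resolutions have an integral decomposition of the diagonal. These curves fill a dense union of threefolds in the moduli space of plane quartics, and they include the Klein quartic.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth complex projective curve of genus $g\geq 2$, and let $SU_C(r,L)$ be the moduli space of semistable bundles of rank $r$ and determinant $L$. King and Schofield \cite{KS} found a birational equivalence
\begin{equation}\label{KS}
SU_C(r,L)\sim SU_C(h,\Oo_C)\times \Af^n,\qquad h=\gcd(r,\deg L),
\end{equation}
so the space is rational when $h=1$. It is also rational when $g=h=2$, because then $SU_C(2,\Oo_C)\simeq\PP^3$ \cite{NR1}. The other cases form a long-standing problem, see \cite{Ho}. In rank 2 the first of them is $g=3$. If $C$ is a plane quartic, then $SU_C(2,K_C)\simeq SU_C(2,\Oo_C)$ is the Coble quartic, a hypersurface in $\PP^7$ singular along the Kummer variety \cite{NR2}.

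The Coble quartic is unirational, and Huh \cite{Huh} parametrizes it by restricting stable sheaves from the plane to $C$. Alzati and Bolognesi \cite{AB} fibre it in Segre cubics over $\PP^3$. By Nitsure \cite{Ni}, its Artin--Mumford invariant vanishes. The moduli \emph{stack} is $\Af^1$-connected \cite{HY}, but the generic point of the moduli space does not lift to the stack, since no open subset carries a Poincar\'e bundle \cite{Ra}. In contrast with the Coble quartic, a very general quartic sixfold is already known to have no decomposition of the diagonal \cite{Ot}.

A variety $X$ is \emph{retract rational} if the identity of a dense open subset of $X$ factors through an open subset of an affine space. Consider the following condition on a curve of genus 3:
\begin{equation}\label{cond}
\begin{gathered}
\text{there is an isogeny } J(C)\to\Gamma_1\times\Gamma_2\times\Gamma_3 \text{ of odd degree,}\\
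\text{where the $\Gamma_i$ are elliptic curves.}
\end{gathered}
\end{equation}
We prove that \emph{$SU_C(2,K_C)$ is retract rational whenever $C$ satisfies \eqref{cond}} (Theorem \ref{main}). The three elliptic curves are arbitrary, and the plane quartics satisfying \eqref{cond} are dense in moduli for the classical topology. To our knowledge, no complex moduli space $SU_C(r,L)$ with $g\geq 3$ and $h>1$ was known to be retract rational, or even to have a resolution with a decomposition of the diagonal. We do not settle stable rationality, nor the case of a very general curve.

The closest model for the statement is Voisin's theorem \cite{Vo} that a cubic threefold has a decomposition of the diagonal if its intermediate Jacobian has a suitable isogeny of odd degree to a Jacobian. The link between the Jacobian and the birational geometry of $SU_C(2,\Oo_C)$ with its Brauer class was studied in genus 2 by Hoffmann and Reede \cite{HR}.

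The proof uses Saltman's lifting criterion. The generic point of the moduli space is a quaternion algebra $A$ together with an $A$-module on $C$, and we must lift both to a local ring. By \eqref{cond}, the $K$-theory class of the module comes from the three elliptic curves $y^2=p_i(x)$. This reduces the problem to the sixfold
\begin{equation}\label{N}
N:\quad s^2=\bigl(y_1^2-p_1(x_1)\bigr)\bigl(y_2^2-p_2(x_2)\bigr)\bigl(y_3^2-p_3(x_3)\bigr).
\end{equation}
Extracting a cube root of the ratio of two factors makes $N$ rational. The key step is that any general point of $N$ can be moved along Ch\^atelet surfaces until this ratio is a cube.

For the background on Brauer groups and on cubic surfaces we refer to \cite{CTS} and \cite{Ma}.

\section{Lifting Points on Ch\^atelet Surfaces}
Throughout, $R$ is a noetherian local $\CC$-algebra with residue field $F$. We call $R$ \emph{rational} if it is the localization of a polynomial ring over $\CC$ at a prime ideal. Every finitely generated extension of $\CC$ is the residue field of such a ring. We write $\omega$ for a primitive cube root of unity.

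\begin{lemma}[Saltman \cite{Sa}]\label{saltman}
Let $X$ be an integral complex variety.
\begin{enumerate}
\item If $R$ is rational with residue field $\CC(X)$ and the generic point of $X$ lifts to $X(R)$, then $X$ is retract rational.
\item If $X$ is retract rational, it has a dense open subset $U$ such that $U(R)\to U(F)$ is surjective for every $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the lift spreads out to a morphism $V\to X$, with $V$ open in an affine space. The closure in $V$ of the closed point of $\Spec R$ maps birationally to $X$, which gives a rational section. For (2), note that $V(R)\to V(F)$ is surjective for every open subset $V$ of an affine space.
\end{proof}

In this section we fix distinct complex numbers $e_1,e_2,e_3$ with sum zero, and put
$$p(x)=(x-e_1)(x-e_2)(x-e_3),\qquad g(x,y)=y^2-p(x).$$
Let $\Gamma^\circ\subset\Af^2$ be the curve $g=0$, and let $\Gamma=\Gamma^\circ\cup\{o\}$ be the corresponding elliptic curve.

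Let $b\in R$ be a unit whose residue is not a square. We write $\Nm$, $\Tr$ and $\zeta\mapsto\bar\zeta$ for the norm, trace and conjugation of $R[\sqrt b]$ and of $F(\sqrt b)$. The associated open Ch\^atelet surface $S$ has the points
$$S(R)=\{(x,\zeta)\in R\times R[\sqrt b]^*~|~\Nm(\zeta)=p(x)\},$$
and $S(F)$ is defined in the same way. The next lemma adapts Ch\^atelet's chord method \cite{Ch}, \cite{Ma} to a local ring.

\begin{lemma}\label{chatelet}
Let $(x,\zeta)$ and $(x',\zeta')$ be points of $S(F)$ such that $(x-e_i)(x'-e_i)$ is a norm from $F(\sqrt b)$ for $i=1,2,3$. If $(x',\zeta')$ lifts to $S(R)$, then so does $(x,\zeta)$.
\end{lemma}
\begin{proof}
An element of norm 1 in $F(\sqrt b)$ has the form $\mu/\bar\mu$, so it lifts to an element of norm 1. Hence the liftability of a point depends only on its first coordinate. We may thus assume $x\neq x'$, and we may multiply $\zeta$ by any element of norm 1. Such elements are Zariski dense in the conic $\Nm=1$.

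Put $\kappa=(\zeta-\zeta')/(x-x')$. Then
\begin{equation}\label{chord}
p(T)-\Nm\bigl(\zeta'+\kappa(T-x')\bigr)=(T-x)(T-x')(T-x''),
\end{equation}
where
$$x+x'+x''=\Nm(\kappa)=\frac{p(x)+p(x')-\Tr(\zeta\bar\zeta')}{(x-x')^2}.$$
As $\zeta$ varies, $x''$ takes infinitely many values, and we arrange that $x''\notin\{x',e_1,e_2,e_3\}$. The chord then has a third point $(x'',\zeta'')\in S(F)$. Setting $T=e_i$ in \eqref{chord} and using the hypothesis, we get $x''-e_i=\Nm(w_i)$ with $w_i\in F(\sqrt b)^*$.

We show that $(x'',\zeta'')$ lifts. Multiplying $w_3$ by an element of norm 1, we may assume that $w_1-w_2$ and $w_1-w_3$ are linearly independent over $F$. Choose lifts $\delta_2,\delta_3\in R[\sqrt b]$ of these differences. The two linear equations
$$\Tr(w\bar\delta_j)=\Nm(\delta_j)+e_j-e_1,\qquad j=2,3,$$
have invertible determinant, and $w_1$ solves them over $F$. So they have a solution $w\in R[\sqrt b]$ lifting $w_1$. The element $\tilde x''=e_1+\Nm(w)$ lifts $x''$, and $\tilde x''-e_j=\Nm(w-\delta_j)$ for $j=2,3$. Thus $p(\tilde x'')$ is a norm, as required.

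Finally, join the lifts of $(x',\zeta')$ and $(x'',\zeta'')$ by a line over $R$. Their first coordinates differ by a unit, so the analogue of \eqref{chord} over $R$ has a third root, and this root lifts $x$. The corresponding point of the line lifts $(x,\zeta)$.
\end{proof}

We write $(a,b)$ for the Brauer class of a quaternion algebra. It vanishes exactly when $b$ is a norm from the extension obtained by adjoining $\sqrt a$.

\begin{lemma}\label{cube}
There is a dominant rational map $\varphi:\Af^2\dashrightarrow\Af^2$ such that, in $\CC(x,y)$,
\begin{enumerate}
\item $\varphi^*g$ is a cube and $\varphi^*g/g$ is a square;
\item $\varphi^*(g,x-e_i)=(g,x-e_i)$ for $i=1,2,3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L=\CC(x,y)(\theta)$, where $\theta^3=g$. We first find $x_0,y_0$ with
\begin{equation}\label{iso}
L=\CC(x_0,y_0),\qquad \theta\in g(x_0,y_0)\,L^{*2}.
\end{equation}
Choose a point $(\xi,\eta)$ of order 3 on $\Gamma$. Put $X=x-\xi$, and let $y=\lambda$, with $\lambda=\eta+mX$, be the tangent line at this point. As the point is a flex, $p=X^3+\lambda^2$. Hence
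$$(y-\lambda)(y+\lambda)=(X+\theta)(X+\omega\theta)(X+\omega^2\theta).$$
Put $r=(y-\lambda)/(X+\omega\theta)$ and $t=(y+\lambda)/(X+\omega^2\theta)$. Then $X=rt-\theta$. Substituting this in $2\lambda=t(X+\omega^2\theta)-r(X+\omega\theta)$ gives $\theta\,\ell(r,t)=c(r,t)$, where
$$\ell=2m+(\omega^2-1)t-(\omega-1)r,\qquad c=rt(r-t+2m)+2\eta.$$
On the curve $\theta=0$, which is $\Gamma$, the functions $r,t$ satisfy $c=0$, and they determine $X=rt$ and $y=\lambda+rX$. So the projective cubic $c=0$ has a component of genus 1. It is therefore smooth and isomorphic to $\Gamma$. In particular $\ell(r,t)\neq0$ in $L$. We conclude that $\theta=c/\ell$ and $L=\CC(r,t)$.

Take affine coordinates $(\mu,\nu)$ on the projective $(r,t)$-plane such that $\ell=0$ is the line at infinity and the lines $\mu=\text{constant}$ meet at a point of the cubic. Up to a square, $\theta$ is then the affine equation of the cubic, which has the form
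$$q=\alpha(\mu)\nu^2+\beta(\mu)\nu+\gamma(\mu).$$
The function $\mu$ has degree 2 on $\Gamma$. Any such function agrees with $x$ up to a translation of $\Gamma$ and a M\"obius transformation. So $\CC(\mu)$ has a generator $x_0$ such that $\beta^2-4\alpha\gamma$ is $p(x_0)$ times a square. By Tsen's theorem, the binary form associated with $q$ represents 1 over $\CC(x_0)$. Hence $q=Y^2-p(x_0)Z^2$ for two independent polynomials $Y,Z$ of degree at most 1 in $\nu$. With $y_0=Y/Z$ we obtain \eqref{iso}.

The inclusion $\CC(x,y)\subset L$ now defines a rational self-map $\psi:(x_0,y_0)\mapsto(x,y)$ of $\Af^2$. It has degree 3 and satisfies (1). We claim that $\psi^*$ permutes the classes $\beta_i=(g,x-e_i)$.

Let $v$ be a discrete valuation, trivial on $\CC$, on a field containing $\CC(x,y)$. If $v(g)$ is even, then $\beta_i$ is unramified at $v$. This is clear when $v(x-e_i)$ is even. When $v(x-e_i)$ is odd, so is $v(p(x))$. Then $v(y^2)<v(p(x))$, and $g$ is a square in the completion.

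Since $\psi^*g/g$ is a square, it follows by purity that all the classes $\beta_i$ and $\psi^*\beta_i$ lie in $\Br(\Af^2\setminus\Gamma^\circ)[2]$. As $\Br(\Af^2)=0$, the residue embeds this group in $H^1(\Gamma^\circ,\ZZ/2)$, which has order 4. The residues $x-e_i$ of the $\beta_i$ are its three nonzero elements. Also $\psi^*$ is injective on 2-torsion classes, because $\psi$ has odd degree. This proves the claim, and the iterate $\varphi=\psi^6$ satisfies (1) and (2).
\end{proof}

\begin{remark}
The surface $y^2=p(x)+v^6$ is rational, and the involution $v\mapsto -v$ fixes the curve $\Gamma$. Formula \eqref{iso} identifies it with the de Jonqui\`eres involution of $y^2=p(x)+v^2$, as the classification of Bayle and Beauville \cite{BB} predicts.
\end{remark}

\section{Lifting Quaternion Algebras}
Let $p_1,p_2,p_3$ be three cubics as in the previous section, not necessarily distinct. Put $g_i=y_i^2-p_i(x_i)$, and let $N\subset\Af^7$ be the sixfold $s^2=g_1g_2g_3$ of \eqref{N}.

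\begin{lemma}\label{triple}
If $\theta^3=g_2/g_3$, then $\CC(N)(\theta)$ is purely transcendental over $\CC$.
\end{lemma}
\begin{proof}
Put $\rho=g_2/(s\theta)$ and $k=\CC(x_1,y_1,\rho)$. Then $\theta=g_1\rho^2\in k$. Our field is generated over $k$ by $x_2,y_2,x_3,y_3$, which satisfy
$$y_2^2-p_2(x_2)=\theta^3\bigl(y_3^2-p_3(x_3)\bigr).$$
This equation defines a geometrically integral cubic threefold $Y\subset\PP^4_k$. Counting transcendence degrees, we see that $k$ is purely transcendental and that our field is $k(Y)$. It remains to show that $Y$ is $k$-rational.

The threefold $Y$ contains the plane $\Pi$ cut out by $x_2=\omega\theta x_3$ in the hyperplane at infinity. For $j=2,3$, choose a point $(\xi_j,\eta_j)$ of order 3 on $y^2=p_j(x)$, and let $m_j$ be the slope of the tangent there. Then $g_j(\xi_j+t,\eta_j+m_jt)=-t^3$. So $Y$ also contains the line
$$\Lambda:\quad (x_2,y_2,x_3,y_3)=(\xi_2+\theta t,\ \eta_2+m_2\theta t,\ \xi_3+t,\ \eta_3+m_3t).$$
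Its point at infinity has $x_2=\theta x_3\neq0$, so $\Lambda$ and $\Pi$ are disjoint.

Choose homogeneous coordinates adapted to $\Pi$ and $\Lambda$. The equation of $Y$ becomes $f_{21}+f_{12}=0$, where $f_{ab}$ has degree $a$ in the coordinates of $\Pi$ and degree $b$ in those of $\Lambda$. The partial derivatives with respect to $x_2$ and $y_2$ show that $Y$ is smooth at a general point of $\Pi$ and of $\Lambda$, respectively. Thus $f_{21}$ and $f_{12}$ are nonzero. The line joining general points of $\Pi$ and $\Lambda$ then meets $Y$ in exactly one further point, and this gives a birational map $\Pi\times\Lambda\dashrightarrow Y$.
\end{proof}

\begin{proposition}\label{Nretract}
The sixfold $N$ is retract rational.
\end{proposition}
\begin{proof}
Let $R$ be rational with residue field $F=\CC(N)$. Write the generic point as $P=(P_1,P_2,P_3,s)$, where $P_i=(x_i,y_i)$. For $j=2,3$, let $P_j'=(x_j',y_j')$ be the image of $P_j$ under the map of Lemma \ref{cube} for $p_j$. Then $g_j(P_j')=g_j(P_j)k_j^2$ with $k_j\in F^*$, and so
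$$P'=(P_1,P_2',P_3',sk_2k_3)\in N(F).$$
The first six coordinates of $P'$ are algebraically independent. Thus $P'$ defines an embedding $\CC(N)\to F$, and this embedding sends $g_2/g_3$ to a cube. It therefore extends to $\CC(N)(\theta)$. By Lemma \ref{triple}, $P'$ factors through an open subset of $\Af^6$. Hence it lifts to a point $(\tilde P_1,\tilde P_2',\tilde P_3',\tilde s')\in N(R)$.

For $j=2,3$, put $b_j=g_j(\tilde P_j')\in R^*$. Its residue $g_jk_j^2$ is not a square in $F$. On the Ch\^atelet surface of $p_j$ and $b_j$, consider the $F$-points
$$\bigl(x_j',\ y_j'+\sqrt{b_j}\bigr),\qquad \bigl(x_j,\ y_j+k_j^{-1}\sqrt{b_j}\bigr).$$
The first is lifted by $\tilde P_j'$. By Lemma \ref{cube}(2), the two points satisfy the hypothesis of Lemma \ref{chatelet}. So the second lifts to some $(\tilde x_j,\tilde y_j+\tilde v_j\sqrt{b_j})$. The point $\tilde P_j=(\tilde x_j,\tilde y_j)$ satisfies $g_j(\tilde P_j)=b_j\tilde v_j^2$. It follows that $(\tilde P_1,\tilde P_2,\tilde P_3,\tilde s'\tilde v_2\tilde v_3)$ lies in $N(R)$ and lifts $P$. Now apply Lemma \ref{saltman}.
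\end{proof}

Let $A$ be a quaternion algebra over $F$, and let $A^0$ be its space of pure quaternions, with the bilinear form $\langle u,v\rangle=(uv+vu)/2$. For a cubic $p$, consider the geometrically integral threefold over $F$
$$B_p=\{(x,u)\in\Af^1\times A^0~|~u^2=p(x)\}.$$
By a \emph{lift} of $A$ we mean an Azumaya $R$-algebra $\Aa$ with an isomorphism $\Aa\otimes_RF\simeq A$.

\begin{proposition}\label{algebra}
There is a dense open subset of $B_{p_1}\times B_{p_2}\times B_{p_3}$ with the following property. For each of its $F$-points $(x_i,u_i)_{i}$, there are a lift $\Aa$ of $A$ and lifts $\tilde x_i\in R$, $\tilde u_i\in\Aa$ of $x_i$, $u_i$ such that $\tilde u_i^2=p_i(\tilde x_i)$ for $i=1,2,3$.
\end{proposition}
\begin{proof}
Let $N_1$ be the variety of tuples $(x_1,x_2,x_3,Q,w)$, where $Q$ is a symmetric $3\times3$ matrix with
$$Q_{ii}=p_i(x_i),\qquad w^2=-\det Q\neq0.$$
The formula $H=\adj(Q)/w$ gives an invertible symmetric matrix, from which we recover $Q=-\adj(H)$ and $w=\det H$. For $\{i,j,k\}=\{1,2,3\}$ put $y_i=H_{jk}$. The condition on $Q_{ii}$ then reads $H_{jj}H_{kk}=g_i$. So the formulas $s=H_{11}H_{22}H_{33}$ and $H_{ii}=s/g_i$ identify an open subset of $N_1$ with an open subset of $N$. These subsets are nonempty, as one sees by taking $H$ diagonal. By Proposition \ref{Nretract} and Lemma \ref{saltman}, there is a nonempty open subset $U\subset N_1$ all of whose $F$-points lift to $R$.

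To a point $(x_i,u_i)_i$ with independent $u_i$ we attach
$$Q=(\langle u_i,u_j\rangle),\qquad w=\frac16\sum_{\sigma\in S_3}\operatorname{sgn}(\sigma)\,u_{\sigma(1)}u_{\sigma(2)}u_{\sigma(3)}.$$
The expression $w$ is alternating and trilinear. Evaluating it on a standard basis of $A^0$ shows that it is a scalar with $w^2=-\det Q$. The resulting map to $N_1$ is surjective on geometric points, since every invertible symmetric matrix is a Gram matrix over $\overline F$ and negating the $u_i$ negates $w$. We take the preimage of $U$ as our open subset.

Given an $F$-point of this subset, lift its image to $(\tilde x_1,\tilde x_2,\tilde x_3,\tilde Q,\tilde w)\in N_1(R)$. Let $Cl$ be the Clifford algebra over $R$ with generators $f_1,f_2,f_3$ and relations $f_if_j+f_jf_i=2\tilde Q_{ij}$. Define $\varepsilon\in Cl$ by the formula for $w$, with $f_i$ in place of $u_i$. Then $\varepsilon$ is central, $\varepsilon^2=-\det\tilde Q=\tilde w^2$, and $Cl=Cl_0\otimes R[\varepsilon]$, where the even part $Cl_0$ is an Azumaya algebra of rank 4. Put $\Aa=Cl/(\varepsilon-\tilde w)\simeq Cl_0$. The map $f_i\mapsto u_i$ induces an isomorphism $\Aa\otimes F\simeq A$, and we let $\tilde u_i$ be the image of $f_i$ in $\Aa$.
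\end{proof}

\section{Lifting the Generic Bundle}
Let $A$ be a quaternion \emph{division} algebra over $F$, and let $X$ be a smooth complex projective curve. An \emph{$A$-module on $X$} is a coherent sheaf on $X_F$ with a right action of $A$. It is an \emph{$A$-bundle} if it is locally free over $\Oo$. For a divisor $D$ on $X$ we write $A(D)=A\otimes_\CC\Oo_X(D)$. Since $X_F$ has rational points, $A\otimes F(X)$ is again a division algebra, and ranks are measured over it. Over $\overline F$, Morita equivalence turns an $A$-bundle of rank 1 into a vector bundle of rank 2.

Each closed point of $X_F$ supports exactly one simple $A$-module up to isomorphism. At a point $c\in X(\CC)$ it is $A\otimes\Oo_c$, of dimension 4 over $F$.

Let $K_0(X,A)$ be the Grothendieck group of $A$-modules on $X$. We write $\equiv$ for congruence modulo the subgroup generated by the classes of $A\otimes_\CC\mathcal F$, where $\mathcal F$ is a coherent sheaf on the complex curve $X$. Put
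$$T(X)=\ker\bigl(K_0(X,A)\to K_0(X_{\overline F})=\ZZ\oplus\Pic(X_{\overline F})\bigr).$$
Pull-back and push-forward along finite maps of complex curves preserve both $T$ and $\equiv$.

\begin{lemma}\label{isogeny}
If $C$ satisfies \eqref{cond}, there are finite maps $\pi_i:C\to\Gamma_i$ such that $T(C)=\sum_i\pi_i^*T(\Gamma_i)$.
\end{lemma}
\begin{proof}
Let $F'$ be a quadratic extension splitting $A$. As $K_0(C_{F'})$ injects into $K_0(C_{\overline F})$, every element of $T(C)$ dies over $F'$. Restricting scalars back to $F$ gives $2T(C)=0$.

Let $n$ be the degree of the isogeny in \eqref{cond}. Multiplication by $n$ on $J(C)$ factors through $\prod\Gamma_i$. Every nonzero homomorphism $J(C)\to\Gamma_i$ is the push-forward along a finite map $C\to\Gamma_i$. Dually, every nonzero homomorphism $\Gamma_i\to J(C)$ is a pull-back. So there are finite maps $\rho_i,\pi_i:C\to\Gamma_i$ with
$$\sum_i\pi_i^*\rho_{i*}=n\quad\text{on }J(C).$$
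Let $Z_i\subset C\times C$ be the fibre product of $\rho_i$ and $\pi_i$, and let $\Delta$ be the diagonal. The divisor $\sum Z_i-n\Delta$ induces zero on $J(C)$, so it is linearly equivalent to a combination of fibres of the two projections. On a smooth surface, a class in $K_0$ with zero rank and determinant is a combination of points. Hence
$$\kappa=\sum_i[\Oo_{Z_i}]-n[\Oo_\Delta]\in K_0(C\times C)$$
is a combination of external products of sheaves.

The group $K_0(C\times C)$ acts on $K_0(C,A)$ by integral transforms, and $\kappa$ acts as $\sum\pi_i^*\rho_{i*}-n$ by flat base change. The action of an external product factors through $K_0(A)=\ZZ$, so it kills the torsion group $T(C)$. As $n$ is odd, every $\tau\in T(C)$ satisfies $\tau=n\tau=\sum\pi_i^*\rho_{i*}\tau$.
\end{proof}

Next consider an elliptic curve $\Gamma:y^2=p(x)$. We call $\xi\in F$ \emph{admissible} if $p(\xi)=u^2$ for some nonzero $u\in A^0$. Then $\{x=\xi\}$ is a closed point of $\Gamma_F$ with residue field $F(u)$. Its simple module $S_\xi$ is $A$, on which $y$ acts as left multiplication by $u$. The cokernel of $x-\xi:A(0)\to A(2o)$ has dimension 8 over $F$, so
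\begin{equation}\label{two}
2[S_\xi]\equiv0.
\end{equation}

\begin{lemma}\label{elliptic}
Let $\tau\in T(\Gamma)$ with $\tau\not\equiv0$. Then the points $(\xi,u)\in B_p(F)$ with $u\neq0$ and $[S_\xi]\equiv\tau$ are Zariski dense in $B_p$.
\end{lemma}
\begin{proof}
We first find one such point. Having rank zero, $\tau$ is a combination of classes of simple torsion modules. Given an $A$-bundle $G$ of rank 1, each simple module occurs as $G/G'$ and as $G''/G$ for suitable bundles $G'\subset G\subset G''$. So there is a bundle $G$ with $[G]=[A(o)]+\tau$. It has positive Euler characteristic, so there is a nonzero map $A(0)\to G$, necessarily injective. Its cokernel $S$ has dimension 4 over $F$, and $[S]\equiv\tau$. Over $\overline F$, the determinant of this map vanishes on a divisor in $|2o|$. Thus the support of $S$ is $\{x=\xi\}$ for some $\xi\in F\cup\{\infty\}$.

If $\xi$ were $\infty$ or a root of $p$, we would have $[S]\equiv0$. So $\{x=\xi\}$ is a reduced divisor and $p(\xi)\neq0$. As $S$ has dimension 1 over $A$, it is simple. Hence its support is a single closed point, $p(\xi)$ is not a square, and $y$ acts on $S$ as a pure quaternion. This shows that $\xi$ is admissible and $S=S_\xi$.

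Now we move $\xi$ by tangents and chords. Fix $u$ with $u^2=p(\xi)$. For $v\in A^0$, put $u(x)=u+v(x-\xi)$. Left multiplication by $y-u(x)$ gives an injection $A(0)\to A(3o)$, whose determinant over $\Oo$ is $(p(x)-u(x)^2)^2$. Suppose that the roots $\xi,\xi',\xi''$ of the cubic $p(x)-u(x)^2$ lie in $F$ and are not roots of $p$. Then they are admissible. Comparing coefficients, and counting the dimension of the cokernel at each point, we find
\begin{equation}\label{three}
\xi+\xi'+\xi''=v^2,\qquad [S_\xi]+[S_{\xi'}]+[S_{\xi''}]\equiv0.
\end{equation}

First let $v$ range over the affine plane $2\langle u,v\rangle=p'(\xi)$. Then $\xi$ is a double root, and the third root $\xi_1=v^2-2\xi$ takes infinitely many values. Choose $v$ so that $\xi_1\neq\xi$ and $p(\xi_1)\neq0$. By \eqref{two} and \eqref{three}, $[S_{\xi_1}]\equiv0$.

The $A^*$-conjugates of a nonzero pure quaternion are Zariski dense in the quadric of pure quaternions with the same square. So $\langle u,u_1\rangle$ takes infinitely many values as $u_1\in A^0$ ranges over the solutions of $u_1^2=p(\xi_1)$. For $v=(u_1-u)/(\xi_1-\xi)$, the three roots are $\xi$, $\xi_1$ and
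$$\xi_2=\frac{p(\xi)+p(\xi_1)-2\langle u,u_1\rangle}{(\xi_1-\xi)^2}-\xi-\xi_1.$$
By \eqref{two} and \eqref{three}, we obtain infinitely many admissible $\xi_2$ with $[S_{\xi_2}]\equiv\tau$. Over each of them, the $F$-points are dense in the fibre of $B_p\to\Af^1$.
\end{proof}

Now fix a lift $\Aa$ of $A$. An \emph{$\Aa$-bundle} is a vector bundle on $X_R$ with a right action of $\Aa$. We say that an $A$-bundle is \emph{liftable} if it is the restriction of an $\Aa$-bundle whose determinant over $\Oo$ is pulled back from $X$. Liftability is preserved by direct sums, by twists with line bundles from $X$, and by pull-back along finite maps of complex curves.

\begin{lemma}\label{invariance}
Let $G$ and $G'$ be nonzero $A$-bundles on $X$ with $[G]\equiv[G']$. If $G'$ is liftable, then so is $G$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We first treat the case where $G$ and $G'$ are isomorphic over $U_F$ for a dense open subset $U\subset X$. After twisting $G'$, we have $G\subset G'$, and the composition factors of the quotient have the form $A\otimes\Oo_c$ with $c\in X(\CC)$. By induction we may assume that there is only one factor. Let $\Gg'$ lift $G'$. Its fibre along $c$ is projective over $R$, and hence over the Azumaya algebra $\Aa$. So the quotient map lifts to $\Gg'\to\Aa\otimes\Oo_c$, which is surjective by Nakayama's lemma. The kernel lifts $G$ and has determinant $(\det\Gg')(-4c)$.

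\emph{Step 2.} We show that a nonzero bundle $H$ is liftable if $H\oplus A(0)$ is. Let $D$ be a reduced divisor on $X$ of large degree. Choose a section of $H(D)$ which is nonzero at every point of $D$. Together with the canonical section of $\Oo(D)$, it defines a map
$$A(-D)\to H\oplus A(0).$$
This map is injective on every fibre, because $A$ is a division algebra and the points of $D$ are rational. Its cokernel $H'$ is a bundle isomorphic to $H$ away from $D$. Let $\mathcal H$ lift $H\oplus A(0)$. Since $H^1(H(D)\oplus A(D))=0$, the map lifts to $\Aa\otimes\Oo(-D)\to\mathcal H$. All closed points of $X_R$ lie in $X_F$, so the lifted map is the inclusion of a subbundle. Its cokernel shows that $H'$ is liftable. By Step 1, so is $H$.

\emph{Step 3.} In the general case, choose a small affine open subset $U\subset X$ such that $[G]-[G']$ restricts on $U_F$ to a multiple of the free module. The ring $A\otimes_\CC\Oo(U)$ is hereditary, and bundles give projective modules over it. Equality in its Grothendieck group therefore means stable isomorphism. Thus $G\oplus A(0)^k$ and $G'\oplus A(0)^l$ are isomorphic over $U_F$ for some $k$ and $l$. The former is liftable by Step 1, and then $G$ is liftable by Step 2.
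\end{proof}

\begin{lemma}\label{hecke}
Let $(\xi,u)\in B_p(F)$ with $u\neq0$. Suppose that there are lifts $\tilde\xi\in R$ and $\tilde u\in\Aa$ with $\tilde u^2=p(\tilde\xi)$. Then $\Gamma$ carries a liftable $A$-bundle $G$ of rank 1 with $[G]\equiv[S_\xi]$.
\end{lemma}
\begin{proof}
The divisor $\mathcal D=\{x=\tilde\xi\}\subset\Gamma_R$ is finite \'etale over $R$, and $\Oo(\mathcal D)\simeq\Oo(2o)$. Letting $y$ act as left multiplication by $\tilde u$ makes $\Aa$ a locally free $\Oo_{\mathcal D}$-module $\mathcal S$ of rank 2. The kernel of the surjection $\Aa\otimes\Oo\to\mathcal S$ sending 1 to 1 is an $\Aa$-bundle with determinant $\Oo(-4o)$. Its restriction to $\Gamma_F$ has class $[A(0)]-[S_\xi]$, which is congruent to $[S_\xi]$ by \eqref{two}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $C$ be a smooth complex projective curve of genus 3. If $J(C)$ has an isogeny of odd degree to a product of three elliptic curves, then $SU_C(2,K_C)$ is retract rational.
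\end{theorem}
\begin{proof}
Twisting by a theta characteristic, we work with $M=SU_C(2,\Oo_C)$. Let $R$ be rational with residue field $F=\CC(M)$. By Lemma \ref{saltman}, it is enough to lift the generic point to $M(R)$.

Fix a point $c\in C$. \'Etale locally on the stable locus there is a Poincar\'e bundle $\Uu$, locally unique up to an isomorphism which is determined up to a scalar. So $\mathcal End(\Uu_c)$ and $\mathcal Hom(\Uu_c,\Uu)$ descend. At the generic point they give a quaternion algebra $A$ over $F$ and a sheaf $E$ of right $A$-modules on $C_F$. Over $\overline F$, this sheaf corresponds to the generic stable bundle.

By Ramanan's theorem \cite{Ra}, no dense open subset of $M$ carries a Poincar\'e bundle. So $A$ is a division algebra. The class $[E]-[A(0)]$ lies in $T(C)$, and Lemma \ref{isogeny} gives
$$[E]\equiv\sum_{i\in I}\pi_i^*\tau_i,\qquad \tau_i\in T(\Gamma_i),$$
where $I\subset\{1,2,3\}$ and we have discarded the terms with $\tau_i\equiv0$.

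We claim that $E$ is liftable for a suitable lift $\Aa$ of $A$. If $I$ is empty, take any lift, for instance by lifting the two entries of a symbol, and apply Lemma \ref{invariance} with $G'=A(0)$. Otherwise write $\Gamma_i$ as $y^2=p_i(x)$. By Lemma \ref{elliptic}, the points representing $\tau_i$ are dense in $B_{p_i}$. Repeating an index if $|I|<3$, we can therefore choose representatives $(\xi_i,u_i)$ which form a point of the open subset of Proposition \ref{algebra}. We obtain a single lift $\Aa$ for which Lemma \ref{hecke} applies to every $i\in I$. This gives liftable bundles $G_i$ on $\Gamma_i$ with $[G_i]\equiv\tau_i$. The bundle $\bigoplus_{i\in I}\pi_i^*G_i$ is liftable, and its class is congruent to $[E]$. The claim follows from Lemma \ref{invariance}.

Let $\Ee$ be a lift of $E$. On an \'etale cover of $\Spec R$ splitting $\Aa$, it corresponds to a family of rank 2 bundles on $C$, well defined up to line bundles from the base. All its members are stable, because stability is open and $R$ is local. By descent, we get a morphism from $\Spec R$ to the moduli space of stable bundles of rank 2 and degree 0. The square of its determinant is $\det_\Oo\Ee$, which is constant. Since $J(C)[2]$ is finite and $R$ is a domain, the determinant itself is constant. It is trivial at the closed point, hence everywhere. So we have a point of $M(R)$ lifting the generic point.
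\end{proof}

\begin{corollary}
Let $C$ satisfy \eqref{cond}, and suppose that $\gcd(r,\deg L)=2$. Then $SU_C(r,L)$ is retract rational. Every smooth projective model of it is $\Af^1$-connected and has an integral Chow decomposition of the diagonal.
\end{corollary}
\begin{proof}
The first statement follows from Theorem \ref{main} and \eqref{KS}. A smooth projective retract rational variety is $\Af^1$-connected by \cite{AM}, and it has a decomposition of the diagonal by \cite[\S1]{CTP}.
\end{proof}

It remains to see how many curves satisfy \eqref{cond}.

\begin{proposition}
The smooth plane quartics satisfying \eqref{cond} include a countable union of 3-dimensional subvarieties of $\mathcal M_3$ which is dense in the classical topology. They also include the Klein quartic $x^3y+y^3z+z^3x=0$.
\end{proposition}
\begin{proof}
Let $\mathfrak D$ be the set of diagonal matrices in the Siegel upper half space $\mathfrak H_3$. It parametrizes products of three elliptic curves. If $\gamma\in Sp_6(\ZZ_{(2)})$, then $\ZZ^6\cap\gamma\ZZ^6$ has odd index in both $\ZZ^6$ and $\gamma\ZZ^6$. So the abelian threefolds parametrized by $\gamma\mathfrak D$ have isogenies of odd degree to such products. The image of $\gamma\mathfrak D$ in $\mathcal A_3$ is a component of a Hecke translate of the product locus, and hence an algebraic threefold. The group $Sp_6(\mathbb R)$ is generated by its root subgroups, and $\ZZ_{(2)}$ is dense in $\mathbb R$. Thus $Sp_6(\ZZ_{(2)})$ is dense in $Sp_6(\mathbb R)$, and the union of these threefolds is dense in $\mathcal A_3$. The Jacobians of smooth plane quartics form a dense open subset of $\mathcal A_3$, which proves the first statement.

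The Jacobian of the Klein quartic is isomorphic to the cube of an elliptic curve with complex multiplication by $\ZZ[(1+\sqrt{-7})/2]$, see \cite{El}.
\end{proof}

\begin{remark}
The restriction map $\overline M(1,4)\dashrightarrow SU_C(2,K_C)$ of \cite{Huh} cannot serve as the retraction in Theorem \ref{main}. Its source carries a universal sheaf, so a rational section would contradict \cite{Ra}. The same applies to every parametrization by a family of vector bundles. This is why the proof has to deform the quaternion algebra along with the bundle.
\end{remark}

\end{document}
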